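# SUBEXPONENTIAL ASYMPTOTICS OF MULTI-SERVER QUEUES WITH WEIBULLIAN AND LOGNORMAL SERVICE TIMES

Claude

*Autonomous unpublished manuscript*

We determine the exact tail asymptotics of the stationary waiting time and queue length in the first-come-first-served $GI/GI/s$ queue with Weibullian or lognormal service times. The results hold for every number of servers, every stable load and every Weibull shape parameter in $(0,1)$. A long delay is caused by several big jobs, whose number depends on the shape parameter, together with a moderate deviation of the remaining traffic. The pre-factor is an explicit finite product. The case $s=2$ solves an open problem of Foss. We also show that an asymptotic form conjectured by Whitt is correct for lognormal service times, and we find the Weibull distributions for which it is correct.

**1. Introduction.** Consider a first-come-first-served (FCFS) queue with $s$ identical servers, i.i.d. interarrival times distributed as $\tau$, and i.i.d. service times distributed as $\sigma$. Assume that $\rho=\mathbb E\{\sigma\}/\mathbb E\{\tau\}<s$, and let $W$ be the stationary waiting time. This paper concerns the behavior of

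$$\mathbb P\{W>x\},\qquad x\to\infty, \tag{1.1}$$

when $\sigma$ is heavy-tailed. Let $\sigma^r$ have density $\mathbb P\{\sigma>x\}/\mathbb E\{\sigma\}$. If $s=1$ and $\sigma^r$ is subexponential, then (1.1) is asymptotic to $\frac{\rho}{1-\rho}\mathbb P\{\sigma^r>x\}$; see [12, 13]. For several servers and $k<\rho<k+1$, Whitt [14] conjectured that

$$\mathbb P\{W>x\}\sim c_1\,\mathbb P\{\sigma^r>c_2x\}^{s-k} \tag{1.2}$$

for some positive constants $c_1$ and $c_2$.

Foss and Korshunov [7] obtained exact asymptotics for $s=2$ in two cases: $\rho<1$ with $\sigma^r$ subexponential, and $1<\rho<2$ under an assumption of intermediate regular variation. They doubted that explicit asymptotics could be found for $s>2$ and $1\le\rho\le s-1$. In [8] they proved bounds for general $s$. At noninteger loads these have the right order for regularly varying tails, but for Weibullian tails they differ even on the logarithmic scale once $\rho>1$. Blanchet and Murthy [4] found the order of (1.1) for $s=2$, $\rho=1$ and regularly varying tails.

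Less is known when all moments of $\sigma$ are finite. Foss [5] posed the open problem of finding the asymptotics of (1.1) for $s=2$, $1<\rho<2$ and such service times, for example $\mathbb P\{\sigma>x\}=e^{-x^\beta}$. The closest work is that of Bazhba, Blanchet, Rhee and Zwart [2]. For Weibullian service times, they obtained logarithmic asymptotics of the probability that the queue length exceeds $n$ at a time proportional to $n$. They discovered a trade-off between the number of big jobs and their sizes, and the minimization (3.1) below is the long-horizon form of their variational problem.

We obtain *exact* asymptotics in *steady state*, for all $s$ and all $\rho<s$, integer loads included. Our class of service times contains the lognormal and all heavy-tailed Weibull distributions. It does not contain the regularly varying ones.

The main idea comes from Zwart, Borst and Dębicki [15], who studied an On-Off source perturbed by Brownian motion. They describe overflow as the event that one long On-period outlasts a first-passage time of the noise, and they apply the strong Markov property at that time. In our setting, the blocking of $j$ servers by big jobs acts as the On-period. The noise is the net input to the other $s-j$ servers, read backward in time. Cutting the past at a first-passage time of this random walk separates the moderate deviations from the interaction between the servers. We evaluate the former by truncation and exponential tilting, a technique going back to Nagaev [11]; related sampling problems are treated in [1, 6]. The latter only requires the law of large numbers, as in the two-job computation of [7], once a suitable sample-path inequality is available.

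Section 2 describes the model. Section 3 states and proves the main result. In Section 4 we return to (1.2) and to the problem of Foss, and Section 5 treats the queue length.

**2. Model description and preliminaries.** The interarrival and service times are nonnegative and mutually independent, with means $a,b\in(0,\infty)$. Put $\rho=b/a$ and $d=s-\rho>0$.

We use the stationary version of the queue [10] and number the customers *backward* in time. Customer $k\ge0$ arrives at time $-A_k$, where $A_k=\tau_1+\dots+\tau_k$, and has service time $\sigma_k$. Put $S_k=\sigma_1+\dots+\sigma_k$. Each customer joins a server with the least workload. Let $V_k=(V_{k,1},\dots,V_{k,s})$ be the workloads found by customer $k$, let $|V_k|$ be their sum, and let $W_k$ be their minimum. Then $W=W_0$, and $V_k$ is a function of $(\sigma_i,\tau_i)_{i>k}$.

We write $f\sim g$ if $f/g\to1$, and $u^\pm=\max(\pm u,0)$. The letters $c$ and $C$ denote positive constants which do not depend on $x$. Inequalities involving $x$ are asserted for $x$ large enough. The following conditions are in force throughout.

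S1. $\mathbb P\{\sigma>x\}\sim e^{-Q(x)}$, where $Q\ge0$ is nondecreasing and eventually twice continuously differentiable. Its derivative $q=Q'$ satisfies $xq(x)\to\infty$ and $xq'(x)/q(x)\to\beta-1$ for some $\beta\in[0,1)$.

S2. If $\beta=0$ and $\rho$ is an integer, then $\mathbb E\{\tau^2\}<\infty$ and $\liminf_{x\to\infty} Q(x^2/Q(x))/Q(x)>2$.

For $\beta>0$, S1 is essentially condition T1 of [15], and S2 is void. The lognormal distribution satisfies S1 with $\beta=0$, and the limit in S2 then equals 4.

Standard facts on regular variation [3] show that $q$ is eventually decreasing and regularly varying of index $\beta-1$, and that $Q$ is regularly varying of index $\beta$. Moreover, $xq(x)/Q(x)\to\beta$ and $\log x=o(Q(x))$. Integration gives, for $k\geq0$ and $0<\vartheta<1$,

$$
\begin{gathered}
\mathbb P\{\sigma^r>x\}\sim\frac{e^{-Q(x)}}{bq(x)},\qquad
\mathbb E\{\sigma^k;\sigma>x\}\sim x^ke^{-Q(x)},\\
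\mathbb E\{e^{\vartheta Q(\sigma)};\sigma>x\}=O(e^{-(1-\vartheta)Q(x)}).
\end{gathered}\tag{2.1}
$$

Fix a small $\varepsilon\in(0,1/2)$. A customer, or job, is *big* if its service time exceeds $\varepsilon x$, and *small* otherwise. Put $\hat\sigma_k=\sigma_k1_{\{\sigma_k\le\varepsilon x\}}$ and $\hat S_k=\hat\sigma_1+\dots+\hat\sigma_k$. The first lemma allows us to treat small jobs as light-tailed.

LEMMA 2.1. *Let $K>0$. If $\varepsilon$ is small enough, then for every $k\ge0$ the expectation $\mathbb E\{\sigma^ke^{u\sigma};\sigma\le\varepsilon x\}$ is bounded as $x\to\infty$, uniformly in $u\le KQ(x)/x$. In particular, this holds for $u\le Kq(x)$.*

PROOF. The function $Q(t)/t$ is eventually decreasing and regularly varying of index $\beta-1$. If $\varepsilon^{\beta-1}>2K$, it follows that $KtQ(x)/x\le1+Q(t)/2$ for $0\le t\le\varepsilon x$. By (2.1), $\mathbb E\{\sigma^ke^{Q(\sigma)/2}\}<\infty$. □

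We apply Lemma 2.1 with finitely many values of $K$, all determined by the model, and choose $\varepsilon$ accordingly.

We next identify the part of the past that matters to a given customer. Let $N_k=\min\{i\ge k:W_i=0\}$. When customer $N_k$ arrives, at most $s-1$ earlier customers are present, and all of them are in service. Let $\Gamma_k$ be the largest index among these customers and $N_k$. We call customer $k$ *calm* if customers $k+1,\dots,\Gamma_k$ are all small. This event depends only on $(\sigma_i,\tau_i)_{i>k}$. Write $N=N_0$ and $\Gamma=\Gamma_0$. Throughout $[-A_N,W)$, all servers are busy with customers from $\{1,\dots,\Gamma\}$.

LEMMA 2.2. *All moments of $\Gamma$ are finite. Given $K>0$, if $\varepsilon$ is small enough, then $\mathbb E\{e^{Kq(x)|V_0|};\text{customer }0\text{ is calm}\}$ is bounded as $x\to\infty$.*

PROOF. On $\{N=\infty\}$ we have $|V_n|=|V_0|+sA_n-S_n\to\infty$ a.s. Stationarity therefore implies $N<\infty$ a.s. With $\sigma^*=\max_{1\le k\le\Gamma}\sigma_k$, we have

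$$sA_N\le S_N+s\sigma^*,\qquad S_\Gamma-S_N\le2s\sigma^*. \tag{2.2}$$

The first inequality is work conservation on $[-A_N,0]$. For the second, note that customers $N+1,\dots,\Gamma$ enter service in an interval of length at most $\sigma_\Gamma$ which ends at $-A_N$. All but at most $s-1$ of them also depart in that interval.

Choose $B$ so large that

$$\xi_k=\sigma_k-s\min(\tau_k,B)+3s\sigma_k1_{\{\sigma_k>B\}},\qquad \xi_k'=-\sigma_k+3s\sigma_k1_{\{\sigma_k>B\}}$$

both have negative mean. By (2.2), the event $\{N=n,\Gamma=r\}$ implies

$$\sum_{k\le n}\xi_k+\sum_{n<k\le r}\xi'_k\ge-3sB.$$

Rosenthal's inequality and summation over $n\le r$ show that $\mathbb P\{\Gamma=r\}$ decays faster than any power of $r$.

Now take $u=K'q(x)$. By Lemma 2.1 and Taylor's formula, $\mathbb E\{e^{u\xi_1};\sigma_1\le\varepsilon x\}\le e^{-cu}$, with $c$ independent of $K'$. The same holds for $\xi_1'$. Thus $p_r:=\mathbb P\{\Gamma=r,\ 0\text{ calm}\}\le C(r+1)e^{-cur}$. The geometric mean of the two bounds gives $p_r\le C(r+1)^{-4}e^{-cur/2}$.

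Finally, $|V_0|\le S_\Gamma$ and $\mathbb E\{e^{2Kq(x)\hat\sigma_1}\}\le e^{4bKq(x)}$. By the Cauchy–Schwarz inequality, the expectation in the lemma is at most $\sum_re^{2bKq(x)r}\sqrt{p_r}$. This sum is bounded if $K'=8bK/c$. □

The last lemma controls the error made in linearizing $Q$.

LEMMA 2.3. *Let $\lambda,v>0$ depend on $x$, with $\lambda x\to\infty$ and $v=o(x/\lambda)$, and let $c_0,C_0>0$ be constants. Suppose that the random variables $\Theta\in[0,1]$, $\Delta$ and $R$ satisfy*

$$\mathbb E\{\Theta e^{w\Delta}\}\le e^{vw^2}\quad\text{for }|w|\le c_0\lambda,\qquad 0\le R\le\lambda\min(C_0\Delta^2/x,\ c_0|\Delta|/6).$$

*Then $\mathbb E\{\Theta e^{2R}\}\le5$ for large $x$, and $\mathbb E\{\Theta;\lambda\Delta^2>\chi x\}\to0$ for every $\chi>0$.*

PROOF. Chernoff's bound gives

$$\mathbb E\{\Theta;|\Delta|>u\}\le2\exp\{-\min(u^2/(4v),\,c_0\lambda u/2)\}.$$

This implies the second assertion. Once $x\ge12C_0\lambda v$, it also gives $\mathbb E\{\Theta;R>r\}\le2e^{-3r}$ for all $r>0$. Integration yields the first assertion. □

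**3. Big jobs and moderate deviations.** For integers $j$ with $d<j\le s$, define

$$r_j=\frac{\rho}{j-d},\qquad c^*=\min_{d<j\le s}jr_j^\beta,\qquad J=\{j:jr_j^\beta=c^*\}, \tag{3.1}$$

and

$$C_j=\frac\rho j\Big(\frac jd\Big)^j\ \prod_{i=1}^{j-1}\frac{\min(\rho,\,s-i)}{\min\big(i,\ d(j-i)/(j-d)\big)}. \tag{3.2}$$

Fix an integer $k_0>1/(1-\beta)$ and put $G(u)=\sum_{k=0}^{k_0}\mathbb E\{\sigma^k\}u^k/k!$. For small $\eta>0$, let $\gamma_j(\eta)$ be the smallest positive root $u$ of

$$G(u)\,\mathbb E\{e^{-(\eta+(s-j)u)\tau}\}=1. \tag{3.3}$$

Its existence is shown in Lemma 3.1. Finally, set

$$H_j(x)=\min_{r_jx/2\le t\le2r_jx}\Big\{j\big[Q(t)-(t-x)q(t)\big]+(s-j)\,x\,\gamma_j(jq(t))\Big\}. \tag{3.4}$$

By concavity, $H_s(x)=sQ(x)$. We can now state the main theorem.

THEOREM 3.1. *If $\rho<s$ and* S1 *and* S2 *hold, then*

$$\mathbb P\{W>x\}\sim\sum_{j\in J}C_j\,\frac{e^{-H_j(x)}}{(bq(r_jx))^j},\qquad x\to\infty.$$

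The formula has the following informal interpretation. If $j$ servers are blocked from time $-t$ onward, the other $s-j$ servers receive about $\rho t$ units of work before time 0. The delay reaches $x$ when $\rho t=(s-j)(t+x)$, so the blocking must last for $t+x=r_jx$ time units. The logarithmic cost is $jQ(r_jx)\sim jr_j^\beta Q(x)$, which explains (3.1). The difference $jQ(r_jx)-H_j(x)$ is the gain from a moderate deviation of the other traffic. The constant $C_j$ accounts for the relative positions and sizes of the big jobs.

For $\beta>0$, the function $j\mapsto j(j-d)^{-\beta}$ decreases up to $d/(1-\beta)$ and increases afterward, so $J$ has one or two elements. For $\beta=0$ we have $J=\{j_0\}$, where $j_0=\lfloor d\rfloor+1$.

The proof has three parts. Section 3.1 deals with the moderate deviations, Section 3.2 with the number of big jobs, and Section 3.3 with their interaction. They are combined in Section 3.4. For a given $j$ we abbreviate

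$$l=s-j,\quad \mu=j-d=\rho-l,\quad \theta=j/\mu>1,\quad y=r_jx=x+lx/\mu,\quad \lambda=q(y),$$

and put $\Pi_j=\lambda^{-j}e^{-H_j(x)}$. Note that $\lambda\le q(x)$ and $\lambda x\to\infty$. Also, $\lambda\le x^{-c}$ for some $c>0$.

3.1. *Sampling at a first-passage time.* Let $\tilde G(u)=\mathbb E\{e^{u\sigma};\sigma\le\varepsilon x\}$. Define $\tilde\gamma(\eta)$ by (3.3), with $\tilde G$ in place of $G$.

LEMMA 3.1. *For $\eta\in[j\lambda/4,4j\lambda]$, the roots $\gamma=\gamma_j$ and $\gamma=\tilde\gamma$ exist and satisfy, uniformly in $\eta$,*

$$\gamma(\eta)\sim\eta/\mu,\qquad\gamma'(\eta)\to1/\mu,\qquad\gamma''(\eta)=o(1/\lambda).$$

*Furthermore,*

$$H_j(x)=jQ(y)+o(\lambda x). \tag{3.5}$$

*There exists $t^*\sim y$ such that, with $\eta^*=jq(t^*)$ and $\gamma^*=\tilde\gamma(\eta^*)$,*

$$t^*=x+lx\tilde\gamma'(\eta^*),\qquad H_j(x)=jQ(t^*)-\eta^*(t^*-x)+lx\gamma^*+o(1). \tag{3.6}$$

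PROOF. Let $F(u,\eta)$ be the logarithm of the left-hand side of (3.3), with either $G$ or $\tilde G$, and restrict $u$ to $[0,5\theta\lambda]$. By Lemma 2.1, uniformly,

$$F(0,\eta)\sim-a\eta,\qquad \partial_uF\to b-la=a\mu,\qquad\partial_\eta F\to-a.$$

The second derivatives of $F$ are $O(1+\mathbb E\{\tau^2e^{-\lambda\tau/4}\})$. This is $o(1/\lambda)$ by dominated convergence, since $\lambda\tau^2e^{-\lambda\tau/4}\le4\tau$. Monotonicity in $u$ and implicit differentiation give the first assertion. Moreover, $\tilde G(u)-G(u)=O(\lambda^{k_0+1})=o(1/x)$ by Lemma 2.1 and (2.1). Hence $\tilde\gamma-\gamma_j=o(1/x)$.

The expression minimized in (3.4) equals $j[Q(t)+(y-t)q(t)]+o(\lambda x)$. By concavity, its first term is smallest at $t=y$. This proves (3.5).

Replacing $\gamma_j$ by $\tilde\gamma$ changes that expression by $o(1)$, and the resulting function has derivative

$$jq'(t)\big[x+lx\tilde\gamma'(jq(t))-t\big]=jq'(t)\big[y-t+o(x)\big].$$

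Since $q'<0$, its minimum is attained at an interior point $t^*\sim y$. This gives (3.6). □

Let $0<\delta\le1/4$. Let $\bar Q$ agree with $Q$ on $[(1-\delta)y,(1+\delta)y]$, and continue it along its tangents outside this interval. Then $\bar Q$ is concave, and S1 gives

$$|\bar Q'-\lambda|\le2\delta\lambda,\qquad|\bar Q''|\le2\lambda/y\quad\text{a.e.} \tag{3.7}$$

For a constant $\kappa>0$, to be specified in Lemma 3.3, define

$$\pi(t,z)=\exp\{-j\bar Q(t)+\theta\lambda z-\kappa\lambda|z|\}.$$

The random walk $X_n=S_n-lA_n$ has drift $a\mu>0$. For a stopping time $\nu$ of $(\sigma_k,\tau_k)_{k\ge1}$, put $t_\nu=x+A_\nu$ and $z_\nu=X_\nu-lx$, so that

$$S_\nu=lt_\nu+z_\nu. \tag{3.8}$$

Let $\mathcal S_\nu$ be the event that $\nu<\infty$ and customers $1,\dots,\nu$ are small. The stopping times of interest are

$$\nu_M=\inf\{n\ge0:X_n\ge lx-M/\lambda\},\qquad M\ge0.$$

PROPOSITION 3.1. *Given $\kappa>0$, the following hold if $\delta$ is small enough.*

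(i) *$\mathbb E\{\pi(t_\nu,z_\nu);\mathcal S_\nu\}\le Ce^{-H_j(x)}$, uniformly over all stopping times $\nu$.*

(ii) *Fix $M\ge0$, with $M=0$ if $l=0$, and let $\nu=\nu_M$. The total mass of the measure*

$$\mathbb Q_x\{\cdot\}=e^{H_j(x)}\,\mathbb E\{\pi(t_\nu,z_\nu);\mathcal S_\nu\cap\cdot\}$$

*tends to $e^{-\kappa M}$. In $\mathbb Q_x$-measure, $t_\nu/y\to1$, $\lambda z_\nu\to-M$ and $\lambda\max_{1\le k\le\nu}\sigma_k\to0$.*

PROOF. Under $\tilde{\mathbb P}$, let the pairs $(\sigma_k,\tau_k)$ be i.i.d. with density $e^{\gamma^*(\sigma-l\tau)-\eta^*\tau}1_{\{\sigma\le\varepsilon x\}}$ relative to their original law. On $\{\nu<\infty\}$, put

$$\Delta=t_\nu-t^*,\qquad R=j[Q(t^*)+q(t^*)\Delta-\bar Q(t_\nu)],\qquad\Theta=e^{-\kappa\lambda|z_\nu|}.$$

Set all three equal to 0 on $\{\nu=\infty\}$. By (3.6), for events $\mathcal E$ determined by time $\nu$,

$$e^{H_j(x)}\mathbb E\{\pi(t_\nu,z_\nu);\mathcal S_\nu\cap\mathcal E\}=(1+o(1))\,\tilde{\mathbb E}\{\Lambda;\mathcal E\},\qquad\Lambda=\Theta e^{R+(\theta\lambda-\gamma^*)z_\nu}. \tag{3.9}$$

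Since $\gamma^*\sim\theta\lambda$, we have $\Lambda^2\le\Theta e^{2R}$.

For $|w|\le\lambda/2$, the process $\exp\{(\tilde\gamma(\eta^*-w)-\gamma^*)X_n+wA_n\}$ is a positive $\tilde{\mathbb P}$-martingale with mean 1. By Lemma 3.1 and the first identity in (3.6), its exponent at time $\nu$ is at least

$$w\Delta-vw^2-2|w||z_\nu|/\mu,$$

where $v=o(x/\lambda)$ does not depend on $\nu$. Optional stopping gives $\tilde{\mathbb E}\{\Theta e^{w\Delta}\}\le e^{vw^2}$ for $|w|\le c_0\lambda$, where $c_0=\min(1,\kappa\mu)/2$. By (3.7),

$$0\le R\le j\lambda\min(\Delta^2/y,\ 4\delta|\Delta|).$$

If $24s\delta\le c_0$, Lemma 2.3 yields $\tilde{\mathbb E}\{\Lambda^2\}\le5$. This proves (i).

Part (ii) is immediate if $l=0$, because then $\nu=0$. Let $l\ge1$. Under $\tilde{\mathbb P}$, the steps of $X_n$ have mean $a\mu+o(1)$ and variance $o(x)$. Chebyshev's inequality gives $\tilde{\mathbb P}\{\nu\le x^2\}\to1$. All $\tilde{\mathbb P}$-moments of $\sigma_1$ are bounded and $\lambda\le x^{-c}$, so $\lambda\max_{k\le\nu}\sigma_k\to0$ in $\tilde{\mathbb P}$-probability.

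As $0\le\lambda z_\nu+M\le\lambda\sigma_\nu$, it follows that $\lambda z_\nu\to-M$ and $\Theta\to e^{-\kappa M}$. The second assertion of Lemma 2.3 then gives $\lambda\Delta^2/x\to0$. Hence $t_\nu/y\to1$, $R\to0$ and $\Lambda\to e^{-\kappa M}$, all in $\tilde{\mathbb P}$-probability. Since $\Lambda$ is bounded in $L^2$, (ii) follows from (3.9). □

3.2. *The number of big jobs.* We start with the optimization problem behind (3.1); compare [2].

LEMMA 3.2. *Let $0<\beta<1$. If $T\ge1$, $y_1,\dots,y_n\in[0,T]$ and $\sum y_k\ge dT+\rho$, then $\sum y_k^\beta\ge c^*$. If equality holds, then for some $j\in J$ exactly $j$ of the $y_k$ are nonzero, and these equal $r_j$.*

PROOF. The minimum over feasible $(y_1,\dots,y_n,T)$ is attained. At a minimizer we have $\sum y_k=dT+\rho$, so we may regard $T$ as an affine function of the $y_k$. By strict concavity, a minimizer is an extreme point of the resulting polyhedron in $\mathbb R^n$.

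Thus either all $y_k$ lie in $\{0,T\}$, or $T=1$ and all but one do. In the second case $\sum y_k=s$ is an integer, so the remaining one lies in $\{0,T\}$ as well. If $j$ of the $y_k$ equal $T$, then $jT=dT+\rho$. Hence $j>d$ and $T=r_j$, and $T\ge1$ gives $j\le s$. □

Let $1\le n_j<\dots<n_1$ be the indices of the $j$ most recent big predecessors of customer 0. Thus $n_1$ is the first of them to arrive. Let $\mathcal A_j$ be the event that

- $|\sigma_{n_i}-r_jx|\le\delta r_jx$ for $i=1,\dots,j$;
- customer $n_1$ is calm;
- customer $n_1$ departs after time $-A_N$.

PROPOSITION 3.2. *For every $\delta\in(0,1/4]$,*

$$\mathbb P\Big\{\{W>x\}\setminus\bigcup_{j\in J}\mathcal A_j\Big\}=o\Big(\sum_{j\in J}\Pi_j\Big).$$

PROOF. By (3.5), $\Pi_j=e^{-(c^*+o(1))Q(x)}$ for $j\in J$. We may therefore discard events of probability $O(e^{-(c^*+c)Q(x)})$.

*Step 1: a finite window.* By Lemma 2.2, there are even integers $\bar n=\bar n(x)\geq2$ with

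$$\log\bar n=o(Q(x)),\qquad\bar n\,\mathbb P\{\Gamma>\bar n/2\}\le e^{-(c^*+1)Q(x)}.$$

Indeed, the inequality holds eventually when $\log\bar n\sim\chi Q(x)$, for each fixed $\chi>0$, and we let $\chi$ decrease slowly. We may thus assume that

$$\Gamma_k\le k+\bar n/2\qquad\text{for }0\le k\le\bar n/2. \tag{3.10}$$

Chernoff's bound for sums of nonnegative variables shows that, outside an event of probability at most $2\bar n^2e^{-cx}$,

$$A_n-A_k\ge a(n-k)/2,\qquad S_n-S_k\ge b(n-k)/2 \tag{3.11}$$

whenever $0\le k<n\le\bar n$ and $n-k\ge x$. We assume this as well.

*Step 2: a cost function.* Put $K=2c^*/\rho$ and $u=KQ(x)/x$. By Lemma 2.1, $\log\mathbb E\{e^{u\hat\sigma_1}\}\le bu+O(u^2)$. We can therefore perturb the drift by some $\omega=\omega(x)>0$, with $\omega\to0$, so that

$$\mathbb E\{e^{u(\hat\sigma_1-(\rho+\omega)\tau_1)}\}\le1.$$

If $\mathbb E\{\tau^2\}<\infty$, we take $\omega=O(u)$. Let $\mathcal B$ be the set of big customers among $1,\dots,\bar n$, and define

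$$Z=\max_{0\le n\le\bar n}[\hat S_n-(\rho+\omega)A_n]+s\max_{1\le k\le\bar n}\hat\sigma_k,\qquad\mathcal K=\sum_{k\in\mathcal B}Q(\sigma_k)+uZ.$$

For $0<\vartheta<1$, bound the two maxima in $\mathbb E\{e^{\vartheta\mathcal K}\}$ by a sum over $n$ and $k$. Each term factorizes over the customers. The factor of customer $k$ is bounded by Lemma 2.1. Every other factor is at most

$$1+\mathbb E\{e^{\vartheta Q(\sigma)};\sigma>\varepsilon x\}=1+o(1/\bar n).$$

Hence $\mathbb E\{e^{\vartheta\mathcal K}\}\le C\bar n^2$. Taking $\vartheta$ close to 1, we may assume, for any fixed $\chi>0$, that

$$\mathcal K\le(c^*+\chi)Q(x). \tag{3.12}$$

*Step 3: configurations of nearly minimal cost.* Suppose that $W>x$. Put $T=x+A_N$, and let $\ell_k\le\min(\sigma_k,T)$ be the service received by customer $k$ during $[-A_N,x]$. Work conservation gives $sT\le\sum_{k\in\mathcal B}\ell_k+\hat S_N+s\max_{k\le\bar n}\hat\sigma_k$. Therefore

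$$\sum_{k\in\mathcal B}\ell_k+Z\ge(d-\omega)T+\rho x. \tag{3.13}$$

Let $\delta'=\delta/(4s)$. We claim that, for $\chi$ small and $x$ large, (3.12) and (3.13) imply

$$j:=|\mathcal B|\in J,\qquad\ell_k\ge(1-\delta')r_jx\quad\text{for all }k\in\mathcal B. \tag{3.14}$$

Otherwise there is a sequence of counterexamples with $x\to\infty$ and $\limsup\mathcal K/Q(x)\le c^*$. Since $Q(\varepsilon x)\sim\varepsilon^\beta Q(x)$, we can pass to a subsequence along which $j$ is constant and $Z/x\to z\in[0,\rho/2]$.

First let $\beta>0$. The ratios $\sigma_k/x$ are bounded, and by (3.13) so is $T/x$. Relabel the big jobs and pass to limits $\ell_k/x\to y_k$ and $\sigma_k/x\to y_k'\ge\max(y_k,\varepsilon)$. After division by $1-z/\rho$, the $y_k$ and a limit point of $T/x$ satisfy the hypotheses of Lemma 3.2. Thus

$$c^*\ge\sum(y_k')^\beta+Kz\ge\sum y_k^\beta+Kz\ge c^*(1-z/\rho)+2c^*z/\rho.$$

It follows that $z=0$, that $y_k=y_k'>0$, and that equality holds in Lemma 3.2. This yields (3.14) along the subsequence, a contradiction.

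Now let $\beta=0$. Then $j+Kz\le c^*=j_0$. If $\rho$ is an integer, we first show that $\omega T=o(x)$. If not, then $T\ge cx^2/Q(x)$ along a subsequence. Since $j\le d+1$ and $\sum\ell_k\ge(d-\omega)T$, at least $d$ of the $\ell_k$ are at least $T/3$. Condition S2 then gives $\liminf\mathcal K/Q(x)>2d\ge j_0$, which is impossible.

Put $d'=d$ if $\rho$ is an integer, and $d'=d-\omega$ otherwise. In both cases $d'\ge j_0-1$ and

$$\sum\ell_k\ge d'T+(\rho-z-o(1))x.$$

This forces $j=j_0$, and hence $z=0$. Bounding all but one of the terms by $T$, we obtain $\ell_k\ge(d'-j_0+1)\ell_k+(\rho-o(1))x$. Thus $\ell_k\ge(r_{j_0}-o(1))x$, again a contradiction. This proves (3.14).

By (3.14), every member of $\mathcal B$ departs after $-A_N$, so its index is at most $\Gamma$. By (3.10), $\Gamma_{n_1}\le\bar n$, and therefore $n_1$ is calm.

*Step 4: oversized jobs.* It remains to exclude the event that (3.14) holds and $\sigma^*=\max_{k\in\mathcal B}\sigma_k>(1+\delta)y$. By (3.12) and (3.13), $A_N\le C\sigma^*$. Together with (2.2) and (3.11), this gives $\Gamma\le C\sigma^*$. Summing over the positions of the big jobs, we bound the probability by

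$$\mathbb E\{(C\sigma)^j;\sigma>(1+\delta)y\}\;\mathbb P\{\sigma\ge(1-\delta')y\}^{j-1}.$$

We have $Q((1+\delta)y)-Q(y)\ge3\delta\lambda y/4$ and $Q(y)-Q((1-\delta')y)\le2\delta'\lambda y$. By (2.1) and (3.5), the bound is at most

$$C\,\Pi_j\,(\lambda y)^je^{-\delta\lambda y/4+o(\lambda y)}=o(\Pi_j).\qquad\square$$

3.3. *Blocking the servers.* For $t>0$ and $z\in\mathbb R$, define

$$\mathcal F(t,z)=\mathcal A_j\cap\Big\{\sum_{i=1}^s\min(V_{0,i},t)\ge jt-z\Big\}.$$

We first show that the big jobs producing this event must arrive close together and have sizes close to $t$. Let $\hat A_k=\sum_{i\le k}\min(\tau_i,1/\lambda)$, and put

$$m=n_1,\qquad p=\min(n_j-1,N),\qquad\zeta_i=\sigma_{n_i}-t,\qquad U=\min(z^-,X_p^+),$$

$$Y=b+|V_m|+\max_{k\le m}|\hat S_k-bk|+\max_{k\le m}|\hat A_k-ak|,\qquad\Omega=\sum_{i=1}^j|\zeta_i|+|z|+m.$$

LEMMA 3.3. *There are constants $\kappa,K_0>0$, depending only on $a$, $b$ and $s$, such that on $\mathcal F(t,z)$,*

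$$\sum_{i=1}^j\zeta_i+\theta z\ge3\kappa\Omega-K_0(Y+U).$$

PROOF. Let $N'=\min(N,m)$ and $A=A_{N'}$. Let $\ell_i$ be the service received by customer $n_i$ during $[-A,t]$. The quantities

$$f_i=t+A-\ell_i,\qquad h_i=\sigma_{n_i}-\ell_i$$

are nonnegative, and $\zeta_i=A-f_i+h_i$. Write $f=\sum f_i$ and $h=\sum h_i$.

The work done during $[-A,t]$ on predecessors of customer 0 is at least $sA+jt-z$. Customers with index above $m$ account for at most $|V_m|\le Y$ of it. At most $s-1$ small customers with index in $(N',m)$ contribute, each at most $2Y$. Hence

$$sA+jt-z\le\sum\ell_i+\hat S_{N'}+2sY.$$

With $\hat X_k=\hat S_k-lA_k$, this reads $f\le z+\hat X_{N'}+2sY$. For $k\le N'$, the definition of $Y$ gives $\hat S_{N'}-\hat S_k\le\rho(A-A_k)+2(1+\rho)Y$. Thus, with $K_1=2(s+1+\rho)$,

$$0\le f\le z+\hat X_k+\mu(A-A_k)+K_1Y,\qquad0\le k\le N'. \tag{3.15}$$

The choice $k=0$ gives $f\le\Xi:=z+\mu A+K_1Y$. Since $\theta\mu=j$,

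$$\sum\zeta_i+\theta z=\theta(\Xi-K_1Y)-f+h\ge(\theta-1)\Xi+h-\theta K_1Y. \tag{3.16}$$

As $\theta>1$, it suffices to prove that $\Omega\le C(\Xi+h+Y+U)$.

Take $k=\min(n_j,N)$ in (3.15). Then $\hat X_k\le X_p$. Also $A-A_k\le f_j$: if $k=n_j$, this holds because customer $n_j$ is not served before it arrives, and otherwise $A_k=A$. Consequently,

$$z^-\le U+\mu\Xi+K_1Y.$$

Furthermore, $z^+\le\Xi$, $\mu A\le\Xi+z^-$ and $|\zeta_i|\le A+\Xi+h$.

It remains to bound $m$. If $m>N$, customer $m$ enters service by time $-A_m+|V_m|$ and is still in service at time $-A$. So $A_m\le A+h+Y$. This is also true if $m\le N$, since then $A_m=A$. Finally, $am\le A_m+Y$. □

From now on, $\kappa$ is the constant of Lemma 3.3, and we assume $\delta\le\kappa/2$.

LEMMA 3.4. *Uniformly in $t>0$, $z\in\mathbb R$ and $M,B\ge0$,*

$$\mathbb P\{\mathcal F(t,z),\ \lambda U\le M,\ \lambda\Omega\ge B\}\le Ce^{K_0M-\kappa B-\kappa\lambda|z|}\,\lambda^{-j}\pi(t,z).$$

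PROOF. By Lemma 3.3, on the event in question,

$$1\le e^{K_0M-\kappa B}\exp\Big\{\lambda\Big[\sum_i(\zeta_i-2\kappa|\zeta_i|)+\theta z-2\kappa|z|-2\kappa m+K_0Y\Big]\Big\}. \tag{3.17}$$

Fix the values of $n_1,\dots,n_j$, and compute $Y$ with the $\hat\sigma_{n_i}$ replaced by 0. Then $Y$ and the calmness of $m$ are independent of the $\sigma_{n_i}$.

Cut $[(1-\delta)y,(1+\delta)y]$ into intervals of length $1/\lambda$. By (3.7), an interval with left endpoint $t+\zeta$ contains $\sigma$ with probability at most $2\exp\{-\bar Q(t)-\lambda\zeta+\kappa\lambda|\zeta|\}$. Summing over the intervals gives

$$\mathbb E\{e^{\lambda(\sigma-t-2\kappa|\sigma-t|)};|\sigma-y|\le\delta y\}\le Ce^{-\bar Q(t)}.$$

The three random terms in $Y$ are independent. The variables $\hat\sigma_1$ and $\min(\tau_1,1/\lambda)$ have means $b+o(1)$ and $a+o(1)$. After centering, their moment generating functions at $\pm K_0\lambda$ equal $1+o(\lambda)$. This follows from Lemma 2.1 and from $\lambda\mathbb E\{\min(\tau,1/\lambda)^2\}\to0$, respectively. Doob's $L^2$-inequality for exponential submartingales and Lemma 2.2 now yield

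$$\mathbb E\{e^{K_0\lambda Y};m\text{ calm}\}\le Ce^{o(\lambda)m}\le Ce^{\kappa\lambda m}.$$

Take expectations in (3.17) and sum over the positions, using $\sum_mm^{j-1}e^{-\kappa\lambda m}\le C\lambda^{-j}$. □

We next introduce the integral that produces $C_j$. For $\alpha_1>\dots>\alpha_j>0$ and $\xi\in\mathbb R^j$, put

$$u_1=-\alpha_1,\qquad u_{i+1}=u_i+\frac{\rho(\alpha_i-\alpha_{i+1})}{\min(\rho,s-i)},\qquad\phi(\alpha,\xi)=\rho\alpha_j+lu_j-\sum_{i=1}^j(u_i+\xi_i)^-,$$

and define

$$I(M)=a^{-j}\iint e^{-\xi_1-\dots-\xi_j}\,1_{\{\phi(\alpha,\xi)>M\}}\,d\alpha\,d\xi,\qquad M\ge0.$$

LEMMA 3.5. *The level sets of $\phi$ have Lebesgue measure zero, and $e^{\theta M}I(M)\uparrow b^{-j}C_j$ as $M\to\infty$. If $l=0$, then $I(0)=b^{-j}C_j$.*

PROOF. Use the coordinates $g_i=u_{i+1}-u_i>0$ for $i<j$, $w_i=u_i+\xi_i$ for $i\le j$, and $v=\phi-M$. From the definition of the $u_i$,

$$\rho(\alpha_j+u_j)=\sum_{i<j}(i-d)^+g_i,\qquad M+v=\sum_{i<j}(i-d)^+g_i-\mu u_j-\sum_iw_i^-.$$

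Hence

$$d\alpha\,d\xi=\frac1\mu\prod_{i<j}\frac{\min(\rho,s-i)}\rho\;dg\,dw\,dv,$$

which also proves the first assertion. Moreover,

$$\sum_i\xi_i=\theta(M+v)+\sum_i(w_i+\theta w_i^-)+\sum_{i<j}\big(i-\theta(i-d)^+\big)g_i.$$

The constraint $\alpha_j>0$ becomes $l\sum(i-d)^+g_i<\rho(M+v+\sum w_i^-)$. On $\{v>0\}$ it is void if $l=0$, and it disappears monotonically as $M\to\infty$.

Without this constraint, the integral factorizes. The variable $v$ contributes $1/\theta=\mu/j$, and each $w_i$ contributes $\theta/(\theta-1)=j/d$. The variable $g_i$ contributes the reciprocal of

$$i-\theta(i-d)^+=\min\big(i,\ d(j-i)/(j-d)\big)>0.$$

Multiplying these factors and using $a^{-j}=\rho^jb^{-j}$ gives (3.2). □

For the lower bound we need a condition that is sufficient for a long delay. Put $n=n_j-1$ and

$$\Upsilon=lt+z+S_n-\sum_{i=1}^s(t+A_n-V_{n,i})^+.$$

The sum is the capacity left in $[-A_n,t]$ by the predecessors of customer $n$. For $\chi>0$, define

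$$\mathcal G_\chi(t,z)=\Big\{|\sigma_{n_j}-y|\le\delta y,\ \ \lambda\max_{1\le k\le n}\sigma_k\le\chi,\ \ \lambda\Upsilon>s\chi\Big\}.$$

PROPOSITION 3.3. *Let $x\to\infty$, $t/y\to1$ and $\lambda z\to-M\le0$. Then*

$$\limsup\lambda^je^{jQ(t)}\,\mathbb P\{\mathcal F(t,z)\}\le I(M),\qquad\liminf\lambda^je^{jQ(t)}\,\mathbb P\{\mathcal G_\chi(t,z)\}\ge I(M+s\chi).$$

PROOF. Fix $B$, and consider configurations with $\lambda m\le B$ and $\lambda|\zeta_i|\le B$ for all $i$. Fix the positions $n_1,\dots,n_j$. By the law of large numbers, there is an event of probability $1-o(1)$, independent of the $\sigma_{n_i}$, on which the other customers among $1,\dots,m$ are small and

$$|V_m|+\max_{k\le m}|\hat S_k-bk|+\max_{k\le m}|A_k-ak|=o(1/\lambda).$$

Here the $\hat\sigma_{n_i}$ are again replaced by 0, and the error terms are uniform in the positions. We work on this event and measure time and work in units of $1/\lambda$. Put $\alpha_i=\lambda an_i$ and $\xi_i=\lambda\zeta_i$.

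Once a server is assigned a big job, its workload exceeds $\lambda y/2\to\infty$ until time 0, while the other workloads remain bounded. So after the arrival of customer $n_i$, with $i<s$, the other $s-i$ servers operate as a separate FCFS queue until the next big arrival or time 0.

In such a queue, the difference between the largest and smallest workload never exceeds the maximum of its initial value and the largest job received (as also noted in [8]). Here this difference is $o(1)$. A server can therefore idle only when the total workload of the $s-i$ servers is $o(1)$. Up to $o(1)$, that total is the reflection at 0 of a linear function with slope $\rho-(s-i)=i-d$. While $i\le d$, the workloads stay $o(1)$. For $i>d$, each grows at rate $(i-d)/(s-i)$, and the idle time is $o(1)$.

By induction on $i$, customer $n_i$ enters service at time $u_i+o(1)$ and departs at time $\lambda t+u_i+\xi_i+o(1)$. The other $l$ servers become available to customer $n$ and later arrivals at time $u_j+o(1)$. Since $\lambda S_n=\rho\alpha_j+o(1)$, we obtain

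$$\lambda\Upsilon=\phi(\alpha,\xi)-M+o(1). \tag{3.18}$$

Returning to the original units, the total idle time $D$ during $[-A_n,0]$ is $o(1/\lambda)$, because $j>d$. If $j=s$, it is zero. The capacity left by the predecessors of customer $n$ is spent on customers $1,\dots,n$, is lost before time 0, or remains available to customer 0. Thus

$$\sum_i(t+A_n-V_{n,i})^+\le S_n+D+\sum_i(t-V_{0,i})^+.$$

On $\mathcal F(t,z)$, the last sum is at most $lt+z$, so $\Upsilon\ge-D$. By (3.18), $\mathcal F(t,z)$ requires $\phi\ge M-o(1)$. In the other direction, $\phi>M+s\chi+o(1)$ implies $\mathcal G_\chi(t,z)$.

By S1, the measures $e^{Q(t)}\mathbb P\{\lambda(\sigma-t)\in d\xi\}$ converge vaguely to $e^{-\xi}d\xi$. The sum over the positions, multiplied by $(\lambda a)^j$, is a Riemann sum in $\alpha$. The exceptional events contribute $o(\lambda^{-j}e^{-jQ(t)})$, by independence. Since $\phi$ is continuous with null level sets, both assertions hold with the probabilities and integrals restricted to the configurations considered.

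Now let $B\to\infty$. The lower bound follows by monotone convergence. For the upper bound, note that $\lambda U\le M+1$. By Lemma 3.4, the omitted configurations contribute $O(e^{-\kappa B})$. □

3.4. *Waiting-time asymptotics.* We choose $\delta$ so small that the preceding results apply and the intervals $[(1-\delta)r_j,(1+\delta)r_j]$, $j\in J$, are disjoint.

PROOF OF THEOREM 3.1. Fix $j\in J$ and an integer $M\ge0$, with $M=0$ if $l=0$. For a finite stopping time $\nu$, the sequence $(\sigma_{\nu+i},\tau_{\nu+i})_{i\ge1}$ has the original distribution and is independent of $\nu$ and the first $\nu$ pairs. We say that an event *occurs at* $\nu$ if it occurs for this sequence.

For the upper bound, suppose that $W>x$ and that $\mathcal A_j$ occurs. Recall that $p=\min(n_j-1,N)$. Let $k$ be the smallest integer $k\ge M$ with $\nu_k\le p$; it exists because $\nu_k=0$ for large $k$. Put $\nu=\nu_k$.

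Since $\nu\le p$, the event $\mathcal A_j$ also occurs at $\nu$, and all servers are busy during $[-A_\nu,x]$. Therefore

$$st_\nu\le\sum_i\min(V_{\nu,i},t_\nu)+S_\nu.$$

By (3.8), $\mathcal F(t_\nu,z_\nu)$ occurs at $\nu$.

If $k>M$, then $\nu_{k-1}>p$. Hence $\lambda z_\nu<-(k-1)$ and $\lambda(X_p-X_\nu)<1$, so that $\lambda U\le1$ at $\nu$. By Lemma 3.4 and Proposition 3.1(i), these values of $k$ contribute at most

$$C\sum_{k>M}e^{-\kappa(k-1)}\,\Pi_j\le Ce^{-\kappa M}\Pi_j,$$

with $C$ independent of $M$. They do not occur if $l=0$.

The value $k=M$ contributes at most

$$\Pi_j\int\psi(t_\nu,z_\nu)\,d\mathbb Q_x,\qquad\psi(t,z):=\frac{\lambda^j\,\mathbb P\{\mathcal F(t,z)\}}{\pi(t,z)}.$$

By Lemma 3.4, $\psi$ is bounded on $\{\lambda z\ge-M\}$. By Proposition 3.3, its upper limit as $t/y\to1$ and $\lambda z\to-M$ is at most $e^{(\theta+\kappa)M}I(M)$. Proposition 3.1(ii) bounds the integral by $e^{\theta M}I(M)+o(1)$. Letting $M\to\infty$ if $l\ge1$, and using Lemma 3.5, we find

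$$\mathbb P\{W>x,\ \mathcal A_j\}\le(b^{-j}C_j+o(1))\,\Pi_j.$$

Together with Proposition 3.2, this proves the upper bound.

For the lower bound, let $\nu=\nu_M$. Let $\mathcal E_j$ be the event that $\mathcal S_\nu$ occurs, that $\lambda\max_{1\le k\le\nu}\sigma_k\le\chi$, and that $\mathcal G_\chi(t_\nu,z_\nu)$ occurs at $\nu$. Propositions 3.1(ii) and 3.3 give

$$\mathbb P\{\mathcal E_j\}\ge\big(e^{\theta M}I(M+s\chi)-o(1)\big)\Pi_j.$$

On $\mathcal E_j$, let $n+1$ be the most recent big predecessor of customer 0. Customers $1,\dots,n$ have service times at most $\chi/\lambda$. By (3.8), the condition on $\Upsilon$ reads

$$S_n-s\chi/\lambda>\sum_i(x+A_n-V_{n,i})^+. \tag{3.19}$$

If $W\le x$, then all these customers have entered service by time $x$, and at most $s$ of them are unfinished. The work done on them by time $x$ is then at least the left-hand side of (3.19). It is also at most the right-hand side, which is the capacity available to them. Hence $\mathcal E_j\subset\{W>x\}$.

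The events $\mathcal E_j$, $j\in J$, are disjoint, because they confine the most recent big service time to disjoint intervals. Add their probabilities, let $\chi\downarrow0$, and then let $M\to\infty$ in the terms with $l\ge1$. Lemma 3.5 completes the proof. □

**4. Whitt's conjecture and the two-server queue.** In this section we assume that $\mathbb E\{\tau^2\}<\infty$, and we put

$$\Sigma^2=\frac{\operatorname{Var}\{\sigma\}+\rho^2\operatorname{Var}\{\tau\}}a.$$

The next theorem quantifies the contribution of the moderate deviations.

THEOREM 4.1. *We have*

$$\mathbb P\{W>x\}\sim\sum_{j\in J}C_j\,\mathbb P\{\sigma^r>r_jx\}^j\,e^{D_j(x)},$$

*where $D_j(x)=jQ(r_jx)-H_j(x)$. Here $D_s=0$, and for $j<s$,*

$$D_j(x)\sim\frac{(s-j)j^2\Sigma^2}{2(j-d)^3}\,x\,q(r_jx)^2.$$

Thus the correction vanishes when $\sqrt x\,q(x)\to0$. This is the square-root threshold familiar from [1, 6, 15].

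PROOF. The first formula follows from Theorem 3.1 and (2.1). Expanding the logarithm of (3.3) to second order gives

$$\gamma_j(\eta)=\frac\eta\mu-(1+o(1))\frac{\Sigma^2\eta^2}{2\mu^3}.$$

The expression minimized in (3.4) is therefore

$$j[Q(t)+(y-t)q(t)]-(1+o(1))\frac{lj^2\Sigma^2}{2\mu^3}\,xq(t)^2.$$

Its first term is at least $jQ(y)$, with equality at $t=y$. As in the proof of Lemma 3.1, the minimizer is asymptotic to $y$. Evaluating at $y$ and at the minimizer gives matching bounds. □

COROLLARY 4.1. *If $\sigma$ is lognormal, then for every $\rho<s$, with $j_0=\lfloor s-\rho\rfloor+1$,*

$$\mathbb P\{W>x\}\sim\frac1{j_0!}\Big(\frac{j_0\rho}{s-\rho}\Big)^{j_0}\,\mathbb P\Big\{\sigma^r>\frac{\rho x}{\rho-s+j_0}\Big\}^{j_0}.$$

*In particular,* (1.2) *holds at every noninteger load.*

PROOF. Here $J=\{j_0\}$ and $xq(x)^2\to0$. For $i<j_0$, the $i$th factor in (3.2) equals $\rho/i$. If $k<\rho<k+1$, then $j_0=s-k$. □

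COROLLARY 4.2. *Let $\mathbb P\{\sigma>x\}=e^{-x^\beta}$ with $0<\beta<1$, and let $k<\rho<k+1$. Then* (1.2) *holds for some $c_1,c_2>0$ if and only if either $k=0$, or $\beta\le1/2$ and*

$$\Big(\frac{\rho-k+1}{\rho-k}\Big)^\beta<\frac{s-k+1}{s-k}. \tag{4.1}$$

PROOF. If $k=0$, then $J=\{s\}$, and Theorem 4.1 gives (1.2). Let $k\ge1$. By the unimodality of $jr_j^\beta$, (4.1) is equivalent to $J=\{j_0\}$. If in addition $\beta\le1/2$, then $D_{j_0}(x)$ converges, and (1.2) follows.

Conversely, the $j$th term in Theorem 4.1 has order $x^{j(1-\beta)}e^{-c^*x^\beta+D_j(x)}$, with $0\le D_j(x)=o(x^\beta)$. If (1.2) holds, comparison of logarithms shows that $\mathbb P\{W>x\}$ has order $x^{j_0(1-\beta)}e^{-c^*x^\beta}$. Hence $J=\{j_0\}$ and $D_{j_0}$ is bounded. The latter requires $\beta\le1/2$. □

Specializing Theorem 4.1 to $s=2$ answers the question of Foss [5].

COROLLARY 4.3. *Let $s=2$, $1<\rho<2$ and $\mathbb P\{\sigma>x\}=e^{-x^\beta}$ with $0<\beta<1$. Put $r=\rho/(\rho-1)$. Then*

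$$
\mathbb P\{W>x\}\sim
\begin{cases}
\dfrac\rho{2-\rho}\,\mathbb P\{\sigma^r>rx\}\,e^{D_1(x)},&\text{if }r^\beta<2,\\[3mm]
\dfrac{2\rho^2}{(2-\rho)^3}\,\mathbb P\{\sigma^r>x\}^2,&\text{if }r^\beta>2,
\end{cases}
$$

*where*

$$D_1(x)=(rx)^\beta-H_1(x)\sim\frac{\Sigma^2\beta^2r^{2\beta-2}}{2(\rho-1)^3}\,x^{2\beta-1}.$$

*If $r^\beta=2$, then $\mathbb P\{W>x\}$ is asymptotic to the sum of the two expressions.*

**5. Queue-length asymptotics.** We now assume only S1 and S2 again. Let $L$ be the number of waiting customers found by customer 0. Its tail involves a further moderate deviation, that of the arrivals during a long delay. For $s=1$, this effect was studied in [1, 6].

THEOREM 5.1. *As $n\to\infty$,*

$$\mathbb P\{L\ge n\}\sim\sum_{j\in J}C_j\,\frac{e^{-\hat H_j(n)}}{(bq(r_jan))^j},$$

*where*

$$\hat H_j(n)=\min_{r_jan/2\le t\le2r_jan}\Big\{j[Q(t)-tq(t)]+n\log G\big(\gamma_j(jq(t))\big)\Big\}. \tag{5.1}$$

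PROOF. Under FCFS, $\{L\ge n\}=\{W_n>A_n\}$, and $W_n$ is independent of $A_n$. This is the distributional form of Little's law [9].

Since $\log G(\gamma_j(\eta))\sim ar_j\eta$, the argument for (3.5) gives $\hat H_j(n)=jQ(r_jan)+o(nq(n))$. Fix a small $\delta>0$. The event $\{A_n<(a-\delta)n\}$ has probability at most $e^{-cn}$ and is negligible. The event $\{A_n>(a+\delta)n\}$ contributes at most $\mathbb P\{W>(a+\delta)n\}$, which is negligible by Theorem 3.1 and (3.5). With $\mathcal E=\{|A_n-an|\le\delta n\}$, it remains to prove that, for $j\in J$,

$$\mathbb E\{q(r_jA_n)^{-j}e^{-H_j(A_n)};\mathcal E\}\sim q(r_jan)^{-j}e^{-\hat H_j(n)}. \tag{5.2}$$

Put $\varphi(\eta)=\eta+l\gamma_j(\eta)$. By Lemma 3.1, $\varphi'(\eta)\to r_j$ and $\eta\varphi''(\eta)\to0$ as $\eta\downarrow0$. The minimizer $t(x)$ in (3.4) solves $t=x\varphi'(jq(t))$. The right-hand side has derivative $o(1)$ in $t$, so the solution is unique and $t'(x)\to r_j$. Hence

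$$H_j'(x)=\varphi\big(jq(t(x))\big)\sim jr_jq(r_jx),\qquad H_j''(x)\sim jr_j^2q'(r_jx). \tag{5.3}$$

Let $g(w)=-\log\mathbb E\{e^{-w\tau}\}$. By (3.3), $\log G(\gamma_j(\eta))=g(\varphi(\eta))$. Differentiation shows that the minimum in (5.1) is attained at an interior point $\hat t$ with

$$\hat t=\hat x\,\varphi'(jq(\hat t)),\qquad\hat x:=ng'\big(\varphi(jq(\hat t))\big)\sim an.$$

Thus $\hat t=t(\hat x)$. With $\hat\lambda=H_j'(\hat x)$, we obtain

$$\hat H_j(n)=H_j(\hat x)-\hat\lambda\hat x+ng(\hat\lambda).$$

Under $\hat{\mathbb P}$, let the $\tau_k$ be i.i.d. with density $e^{-\hat\lambda\tau+g(\hat\lambda)}$ relative to their original law. Put $\Delta=A_n-\hat x$ and $R=[H_j(\hat x)+\hat\lambda\Delta-H_j(A_n)]1_{\mathcal E}$. The left-hand side of (5.2) equals

$$e^{-\hat H_j(n)}\,\hat{\mathbb E}\{q(r_jA_n)^{-j}e^R;\mathcal E\}.$$

Now $\hat{\mathbb E}\{\Delta\}=0$, and $g''(w)=o(1/w)$ as $w\downarrow0$. So $\hat{\mathbb E}\{e^{w\Delta}\}\le e^{vw^2}$ for $|w|\le\hat\lambda/2$, with $v=o(n/\hat\lambda)$. By (5.3),

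$$0\le R\le C\hat\lambda\min(\Delta^2/n,\ \delta|\Delta|),$$

with $C$ independent of small $\delta$. Lemma 2.3, with $\Theta=1$, shows that $e^R$ is bounded in $L^2(\hat{\mathbb P})$, and that $R\to0$ and $A_n/n\to a$ in $\hat{\mathbb P}$-probability. The ratio $q(r_jan)/q(r_jA_n)$ is bounded on $\mathcal E$ and tends to 1 in probability. This proves (5.2). □

## REFERENCES

[1] Asmussen, S., Klüppelberg, C. and Sigman, K. (1999). Sampling at subexponential times, with queueing applications. *Stochastic Process. Appl.* **79** 265–286.

[2] Bazhba, M., Blanchet, J., Rhee, C.-H. and Zwart, B. (2019). Queue length asymptotics for the multiple-server queue with heavy-tailed Weibull service times. *Queueing Syst.* **93** 195–226.

[3] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation.* Cambridge Univ. Press.

[4] Blanchet, J. and Murthy, K. (2015). Tail asymptotics for delay in a half-loaded GI/GI/2 queue with heavy-tailed job sizes. *Queueing Syst.* **81** 301–340.

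[5] Foss, S. (2009). Some open problems related to stability. arXiv:0909.0462.

[6] Foss, S. and Korshunov, D. (2000). Sampling at a random time with a heavy-tailed distribution. *Markov Process. Related Fields* **6** 543–568.

[7] Foss, S. and Korshunov, D. (2006). Heavy tails in multi-server queue. *Queueing Syst.* **52** 31–48.

[8] Foss, S. and Korshunov, D. (2012). On large delays in multi-server queues with heavy tails. *Math. Oper. Res.* **37** 201–218.

[9] Haji, R. and Newell, G. F. (1971). A relation between stationary queue and waiting time distributions. *J. Appl. Probab.* **8** 617–620.

[10] Loynes, R. M. (1962). The stability of a queue with non-independent inter-arrival and service times. *Proc. Cambridge Philos. Soc.* **58** 497–520.

[11] Nagaev, A. V. (1969). Integral limit theorems taking large deviations into account when Cramér's condition does not hold. I. *Theory Probab. Appl.* **14** 51–64.

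[12] Pakes, A. G. (1975). On the tails of waiting-time distributions. *J. Appl. Probab.* **12** 555–564.

[13] Veraverbeke, N. (1977). Asymptotic behaviour of Wiener–Hopf factors of a random walk. *Stochastic Process. Appl.* **5** 27–37.

[14] Whitt, W. (2000). The impact of a heavy-tailed service-time distribution upon the M/GI/s waiting-time distribution. *Queueing Syst.* **36** 71–87.

[15] Zwart, B., Borst, S. and Dębicki, K. (2005). Subexponential asymptotics of hybrid fluid and ruin models. *Ann. Appl. Probab.* **15** 500–517.
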